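\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pa}{\partial}

\title{The Saint-James picture for Robin conditions\\ and for disks of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Laplacian with a constant magnetic field in a Euclidean, spherical or hyperbolic disk, with an arbitrary real Robin parameter. We find all the intersections between eigenvalue curves of consecutive angular momenta and prove a Saint-James formula for them. The angular momentum of the ground state grows by unit steps, and the flux between two steps decreases strictly to one flux quantum. For the flat Neumann problem, this last property is a conjecture mentioned by Helffer and L\'ena, who proved it for large angular momenta. In the flat disk, we also determine exactly the Robin parameters for which the ground state energy is increasing in the field, and those for which it stays below the energy of the half-plane.
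\end{abstract}

\section{Introduction}

This paper deals with the eigenvalues of the magnetic Laplacian in a disk, seen as functions of the field. We first describe the setting. Given $\kappa>-1$, we equip the unit disk $\mathbb D$ with the metric
\[
\mu(r)^2(dr^2+r^2d\theta^2),\qquad \mu(r):=\frac{1+\kappa}{1+\kappa r^2}.
\]
The boundary has length $2\pi$. The Gauss curvature and the geodesic curvature of the boundary are
\[
K=\frac{4\kappa}{(1+\kappa)^2},\qquad h=\frac{1-\kappa}{1+\kappa},\qquad\mbox{so that } K+h^2=1 .
\]
The flat disk corresponds to $\kappa=0$. Up to scaling, $\kappa>0$ gives all the spherical caps and $\kappa<0$ all the hyperbolic disks. The constant field $\beta\in\mathbb R$ derives from the potential $z(r)\,d\theta$, where
\[
z(r):=x\,r^2\mu(r),\qquad x:=\tfrac12(1+\kappa)\beta .
\]
Thus $2\pi x$ is the total flux. We use $x$ and $\beta$ interchangeably as parameters.

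We impose the Robin condition $\pa_r\psi+\gamma\psi=0$ on $\pa\mathbb D$, with $\gamma\in\mathbb R$. After a Fourier decomposition in $\theta$, the magnetic Laplacian becomes the family of operators $H_{n,\beta}$, $n\in\mathbb Z$, defined in $L^2((0,1),\mu^2r\,dr)$ by the forms
\begin{equation}\label{eq:form}
f\mapsto\int_0^1\Big(|f'|^2+\frac{(n-z)^2}{r^2}|f|^2\Big)r\,dr+\gamma|f(1)|^2 .
\end{equation}
We denote their eigenvalues by $\lambda_1(n,\beta)<\lambda_2(n,\beta)<\dots$ and set
\[
\lambda(n,\beta):=\lambda_1(n,\beta),\qquad \lambda(\beta):=\inf_{n\in\mathbb Z}\lambda(n,\beta).
\]
We write $\mathbb N=\{0,1,2,\dots\}$.

Let us recall what is known when $\kappa=\gamma=0$. Helffer and L\'ena \cite[Theorems 1.1 and 1.2]{HL} proved that $\lambda(n,\cdot)$ and $\lambda(n+1,\cdot)$ meet at a single field $\beta_n\ge0$, where a formula stated by Saint-James \cite{SJ} holds. They showed that $(\beta_n)$ is increasing and that $n+1$ is the only minimizing angular momentum in $(\beta_n,\beta_{n+1})$. L\'ena and Sundqvist \cite{LS1,LS2} then settled the three conjectures in the introduction of \cite{HL}: $\lambda$ is increasing, the sequence $\lambda(\beta_n)/\beta_n$ is increasing, and $\lambda(\beta)<\Theta_0\beta$, with $\Theta_0$ the de Gennes constant. A further conjecture, the monotonicity of $\beta_{n+1}-\beta_n$, appears in \cite[Section 4]{HL}, where it is proved for large $n$. To our knowledge it has remained open.

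Our first result extends the Saint-James formula and the uniqueness of the intersection to all $\kappa$, all $\gamma$ and all the eigenvalues.

\begin{theorem}\label{th:sj}
Let $\kappa>-1$, $\gamma\in\mathbb R$, $n\in\mathbb N$ and $i,j\ge1$. The equation
\[
\lambda_i(n,\beta)=\lambda_j(n+1,\beta)
\]
has exactly one solution $\beta\in\mathbb R$ if $i-j\in\{0,1\}$, and none otherwise. At a solution, the common eigenvalue is
\begin{equation}\label{eq:sj}
\lambda=(x-n)(x-n-1)+h\gamma-\gamma^2 .
\end{equation}
\end{theorem}

Let $\beta_n$ be the solution for $i=j=1$, and let $x_n:=\frac12(1+\kappa)\beta_n$. The main result is the following.

\begin{theorem}\label{th:main}
Let $\kappa>-1$ and $\gamma\in\mathbb R$.
\begin{enumerate}[(i)]
\item For all $n\in\mathbb N$, we have $x_n>n+\frac12$ and
\[
x_{n+1}-x_n>x_{n+2}-x_{n+1}>1 .
\]
Moreover $x_{n+1}-x_n\to1$ as $n\to+\infty$.
\item The set of $\ell\in\mathbb Z$ such that $\lambda(\ell,\beta)=\lambda(\beta)$ is $\{0\}$ for $\beta\in[0,\beta_0)$, $\{n,n+1\}$ for $\beta=\beta_n$, and $\{n+1\}$ for $\beta\in(\beta_n,\beta_{n+1})$.
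\end{enumerate}
\end{theorem}

For $\kappa=\gamma=0$, Point (i) says that the whole sequence $(\beta_{n+1}-\beta_n)$ decreases strictly to $2$, which is the conjecture above.

We then return to the flat disk and ask for which $\gamma$ the conclusions of \cite{LS2} remain true. Kachmar and Sundqvist \cite{KS} showed that the monotonicity of $\lambda$, called \emph{strong diamagnetism}, fails when $\gamma$ is sufficiently negative. We find the threshold and count the oscillations. Let $\zeta_n$ be the unique positive zero of the Kummer function $M(-\frac12,n+1,\cdot)$, whose Taylor coefficients after the first are all negative, and let
\[
\tau_n:=n+1-\zeta_n .
\]

\begin{theorem}\label{th:dia}
Let $\kappa=0$. The sequence $(\tau_n)$ is strictly decreasing. The function $\lambda$ is strictly increasing in $[0,\beta_0]$ and, for each $n\in\mathbb N$:
\begin{enumerate}[(i)]
\item if $\gamma\ge\tau_n$, it is strictly increasing in $[\beta_n,\beta_{n+1}]$;
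\item if $\gamma<\tau_n$, it decreases strictly from $\beta_n$ to some point of $(\beta_n,\beta_{n+1})$, and then increases strictly up to $\beta_{n+1}$.
\end{enumerate}
In particular, $\lambda$ is increasing in $[0,+\infty)$ if and only if $\gamma\ge1-\zeta_0\simeq-0.58$.
\end{theorem}

The numbers $\zeta_n$ come from the work of Helffer and Nicoleau \cite{HN} on the magnetic Dirichlet-to-Neumann operator, which corresponds here to the energy $\lambda=0$. They showed that the Steklov curves of indices $n$ and $n+1$ cross at $x=\zeta_n$, with the value $-\tau_n$, and that the second curve has its minimum there.

Finally, for $g\in\mathbb R$, the energy of the half-plane with unit field is
\[
\Theta(g):=\inf_{\xi\in\mathbb R}\ \inf_{\|\phi\|_{L^2}=1}\Big(\int_0^{+\infty}\big(|\phi'|^2+(t-\xi)^2|\phi|^2\big)dt+g|\phi(0)|^2\Big),
\]
where $\phi\in C_c^\infty([0,+\infty))$. We have $\Theta(0)=\Theta_0$, and $\Theta\le1$ (let $\xi\to+\infty$).

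\begin{theorem}\label{th:dg}
Let $\kappa=0$. The inequality
\begin{equation}\label{eq:dg}
\lambda(\beta)<\beta\,\Theta(\gamma\beta^{-1/2})
\end{equation}
holds for all $\beta>0$ if and only if $\gamma\le0$.
\end{theorem}

The function $\Theta$ cannot be replaced with a smaller one, since $\lambda(\beta)/\beta\to\Theta(g)$ as $\beta\to+\infty$ with $\gamma=g\sqrt\beta$ (see \cite{Ka}). For $\gamma=0$, Theorems \ref{th:dia} and \ref{th:dg} and Proposition \ref{prop:eta} recover the three conjectures proved in \cite{LS2}. We make no claim about their analogues for $\kappa\ne0$.

In Sections \ref{s:curves} and \ref{s:inter}, we reduce the intersection problem to a first-order system in which the eigenvalue no longer appears and whose coefficients are affine in $(n,x,\gamma)$. We then treat $n$ as a real variable and show that $n\mapsto x_n$ is strictly concave. Sections \ref{s:dia} and \ref{s:dg} contain the proofs of Theorems \ref{th:dia} and \ref{th:dg}. No proof relies on numerical computation.

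\section{Eigenvalue curves}\label{s:curves}

The form \eqref{eq:form} makes sense for any real $n\ge0$, and from now on we allow such values. With $S:=r\mu$ and $\pa:=\mu^{-1}\frac d{dr}$, the eigenvalue equation reads
\begin{equation}\label{eq:radial}
-S^{-1}\pa(S\,\pa f)+S^{-2}(n-z)^2f=\lambda f .
\end{equation}
By the Frobenius method, it has a solution $r^n\varphi(r^2)$ with $\varphi(0)=1$, where $\varphi$ is real-analytic in $r^2\in[0,1]$ and in the parameters. We call its multiples \emph{regular}. The eigenfunctions of $H_{n,\beta}$ are the non-zero regular solutions with $f'(1)=-\gamma f(1)$. They do not vanish at $r=1$, and by Sturm's theorem the $i$-th one has exactly $i-1$ zeros in $(0,1)$.

We use the notation
\begin{equation}\label{eq:notation}
N:=n+\tfrac12,\quad s:=x-N,\quad a:=\frac N{1+\kappa},\quad b:=a+s,\quad c:=\frac h2-\gamma,\quad W:=\frac ar+br .
\end{equation}
The next lemma is an instance of the classical factorization method \cite{IH}. In the flat Neumann case, the corresponding intertwining operator is used in \cite[Section 2]{LS2} to rederive the Saint-James formula.

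\begin{lemma}\label{lem:fact}
Let $k:=\lambda+4ab+K/4$. The functions $S^{-1/2}u$ and $S^{-1/2}v$ solve \eqref{eq:radial}, with the indices $n$ and $n+1$ respectively, if and only if
\[
(\pa+W)(\pa-W)u=-ku,\qquad\mbox{respectively}\qquad(\pa-W)(\pa+W)v=-kv .
\]
The Robin conditions become $\pa u(1)=cu(1)$ and $\pa v(1)=cv(1)$.
\end{lemma}

\begin{proof}
Since $\pa^2S=-KS$ and $(\pa S)^2=1-KS^2$, Equation \eqref{eq:radial} with index $N\mp\frac12$ is equivalent to
\[
\pa^2(S^{1/2}f)=\Big(\frac{(N-z)^2\mp(N-z)}{S^2}-\lambda-\frac K4\Big)S^{1/2}f .
\]
We have $(N-z)/S=a/r-br$. Hence $(N-z)^2/S^2=W^2-4ab$ and $(N-z)/S^2=-\pa W$, so the bracket equals $W^2\pm\pa W-k$. The last assertion follows from $S(1)=\mu(1)=1$ and $\pa S(1)=h$.
\end{proof}

We now set
\[
A:=a+b-c,\qquad B:=a+b+c,
\]
and consider the system
\begin{equation}\label{eq:system}
\pa u=Wu-Av,\qquad \pa v=Bu-Wv .
\end{equation}
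The condition $k=AB$ means that
\begin{equation}\label{eq:sj2}
\lambda=s^2-c^2-K/4,
\end{equation}
which is another form of \eqref{eq:sj}. For this value of $\lambda$, let $S^{-1/2}v_0$ be the regular solution of index $n+1$ with $v_0\sim r^{N+1}$ at $0$, and put
\begin{equation}\label{eq:uv}
u:=\frac1C(\pa+W)v_0,\qquad v:=\frac BC\,v_0,\qquad\mbox{with } C:=\frac{2N+1}{1+\kappa}.
\end{equation}
By Lemma \ref{lem:fact}, $(u,v)$ solves \eqref{eq:system}. The functions $r^{-N}u$ and $r^{-N-1}v$ are analytic in $r^2$ and in the parameters, with values $1$ and $B/C$ at $r=0$. In particular $S^{-1/2}u$ is a regular solution of index $n$, and $u$ and $v$ have no common zero in $(0,1]$. In what follows, $(u,v)$ always denotes this solution.

\section{Points of intersection}\label{s:inter}

\subsection{Saint-James formula}

\begin{proposition}\label{prop:common}
The operators $H_{n,\beta}$ and $H_{n+1,\beta}$ have a common eigenvalue if and only if $u(1)=v(1)$. This eigenvalue is then given by \eqref{eq:sj}, and the eigenfunctions are $S^{-1/2}u$ and $S^{-1/2}v$.
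\end{proposition}

\begin{proof}
If $u(1)=v(1)$, this value is not zero, and \eqref{eq:system} gives both Robin conditions because $W(1)=a+b$.

Conversely, let $\lambda$ be a common eigenvalue and $S^{-1/2}\tilde v$ an associated eigenfunction of $H_{n+1,\beta}$. Let $\tilde u:=(\pa+W)\tilde v$. By Lemma \ref{lem:fact}, $S^{-1/2}\tilde u$ is a non-zero regular solution of index $n$, hence an eigenfunction of $H_{n,\beta}$. At $r=1$, the definition of $\tilde u$ and the equation $(\pa-W)\tilde u=-k\tilde v$ give
\[
\tilde u(1)=B\tilde v(1),\qquad A\tilde u(1)=k\tilde v(1).
\]
Thus $k=AB$. The pair $(\tilde u,B\tilde v)$ is then proportional to $(u,v)$, and $u(1)=v(1)$.
\end{proof}

\subsection{Counting the intersections}

\begin{proof}[Proof of Theorem \ref{th:sj}]
The argument applies to any real $n\ge0$. Let $\vartheta$ be the continuous argument of the point $(u,v)\in\mathbb R^2\setminus\{0\}$ with $\vartheta(0^+)=0$. It satisfies
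\begin{equation}\label{eq:prufer}
\pa\vartheta=B\cos^2\vartheta+A\sin^2\vartheta-W\sin2\vartheta ,
\end{equation}
and there is a common eigenvalue if and only if $\vartheta(1)\in\frac\pi4+\pi\mathbb Z$.

If $B=0$, then $\vartheta\equiv0$. Otherwise $\vartheta$ has the sign of $B$ near $0$, and $\pa\vartheta=B$ whenever $\vartheta\in\pi\mathbb Z$, so $\vartheta$ keeps this sign in $(0,1]$. Similarly, $\pa\vartheta=A$ whenever $\vartheta\in\frac\pi2+\pi\mathbb Z$; if $A=0$, these values are constant solutions of \eqref{eq:prufer} and are never reached. Each level in $\frac\pi2\mathbb Z$ is therefore met at most once, and transversally. Suppose that $\vartheta(1)=\frac\pi4+\ell\pi$ with $\ell\in\mathbb Z$. The levels met in $(0,1)$ are then those lying strictly between $0$ and $\vartheta(1)$. Counting the zeros of $u$ and $v$, we find that the ranks of the common eigenvalue are
\[
(i,j)=(\ell+1,\ell+1)\ \mbox{ if }\ell\ge0,\qquad (i,j)=(|\ell|+1,|\ell|)\ \mbox{ if }\ell<0 .
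\]

It remains to show that $x\mapsto\vartheta(1)$ is a bijection of $\mathbb R$. Differentiating \eqref{eq:system} with respect to $x$, we get
\[
\pa(uv_x-vu_x)=u^2+v^2-2ruv>0\quad\mbox{in }(0,1).
\]
Since $uv_x-vu_x=(u^2+v^2)\vartheta_x$ vanishes at $r=0$, we have $\vartheta_x(1)>0$. As $x\to\pm\infty$, we have $\pm B>0$, hence $\pm\vartheta(\frac12)>0$, and \eqref{eq:prufer} gives $\pm\pa\vartheta\ge|x|(1-r)-\mathcal O(1)$ in $[\frac12,1]$. Thus $\vartheta(1)\to\pm\infty$.
\end{proof}

We denote by $X(n,\gamma)$ the value of $x$ for which $\vartheta(1)=\frac\pi4$, that is, for which $\lambda(n,\beta)=\lambda(n+1,\beta)$. By the implicit function theorem, it is smooth in $(n,\gamma)$ and in $\kappa$. For an integer $n$, $X(n,\gamma)=x_n$.

\subsection{The quotient of the two ground states}

Let $x=X(n,\gamma)$. Then $B>0$, and $u$ and $v$ are positive in $(0,1]$. Their quotient $p:=v/u$ satisfies
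\begin{equation}\label{eq:riccati}
\pa p=Ap^2-2Wp+B,\qquad p(1)=1,\qquad p'(1)=0 .
\end{equation}

\begin{proposition}\label{prop:p}
At $x=X(n,\gamma)$, we have $s>0$, $\lambda(n,\beta)<\beta$ and
\begin{equation}\label{eq:q}
0<q:=\frac{rp'}{p}<1\quad\mbox{in }(0,1).
\end{equation}
In particular, $p$ and $r/p$ are strictly increasing, and $r<p<1$ in $(0,1)$.
\end{proposition}

\begin{proof}
The function $E:=u^2\pa p=Bu^2+Av^2-2Wuv$ vanishes at $0$ and at $1$. By \eqref{eq:system},
\[
E'=-2W'uv=2\Big(\frac a{r^2}-b\Big)uv .
\]
This derivative must change sign, so $b>a$, that is $s>0$. It does so only once, from positive to negative. Hence $E>0$ and $p'>0$ in $(0,1)$.

Next, let $P:=p/r$, so that $P(0)=B/C$ and $P'(1)=-1$, and let $\omega:=P-P(0)$. Equation \eqref{eq:riccati} becomes
\begin{equation}\label{eq:omega}
\frac{r\omega'}\mu=-C\omega+r^2G(P),\qquad G(P):=P(AP-\tilde C),\quad\tilde C:=2b+\frac\kappa{1+\kappa}.
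\end{equation}
Suppose that $\omega'(r_0)=0$ for some $r_0\in(0,1)$. If $\omega(r_0)=0$, then $G(P(0))=0$, and $\omega\equiv0$ by uniqueness for the Cauchy problem at $r_0$. This is false, so $\omega(r_0)\ne0$. Differentiating \eqref{eq:omega}, we find $r_0^2\,\omega''(r_0)=2C\mu(r_0)\,\omega(r_0)$. Every critical point of $\omega$ in $(0,1)$ is therefore a strict local minimum of $\omega^2$, with a positive value. But $\omega(0)=0$, so $\omega^2$ would have a positive local maximum in $(0,r_0)$, which is a contradiction. Hence $P'<0$ in $(0,1]$, and this completes the proof of \eqref{eq:q}.

Finally, if $G(P(0))\ge0$, then $G(P)\ge-L|\omega|$ for some constant $L$. Since $\omega<0$, \eqref{eq:omega} would give $r\omega'/\mu\ge(C-Lr^2)|\omega|>0$ for small $r$. So $G(P(0))<0$, that is $AB<C\tilde C$. As $AB=\lambda+4ab+K/4$ and $C\tilde C=\beta+4ab+K/4$, we obtain $\lambda<\beta$.
\end{proof}

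\subsection{Spacing and ordering of the intersections}

\begin{theorem}\label{th:concave}
For all $\kappa>-1$, $\gamma\in\mathbb R$ and real $n\ge0$,
\[
\frac{\pa X}{\pa\gamma}>0,\qquad\frac{\pa X}{\pa n}>1,\qquad\frac{\pa^2X}{\pa n^2}<0 .
\]
\end{theorem}

\begin{proof}
Let $y:=\log p$. Then
\[
\pa y=Ap+\frac Bp-2W,\qquad\pa(uv)=-\Big(Ap-\frac Bp\Big)uv .
\]
We let $n$ or $\gamma$ vary, keeping $x=X(n,\gamma)$, and denote the derivative at fixed $r$ by a dot. Since $y-\log r$ is smooth up to $r=0$ and $y(1)=0$, the functions $\dot y$ and $\ddot y$ are bounded and vanish at $r=1$. Thus $uv\dot y$ and $uv\ddot y$ vanish at both endpoints. We have
\begin{equation}\label{eq:lin}
\pa(uv\dot y)=uv\Big(\dot Ap+\frac{\dot B}p-2\dot W\Big).
\end{equation}
We set $T:=p+1/p-2r$, which is positive in $(0,1)$.

When the parameter is $\gamma$, the bracket in \eqref{eq:lin} equals $\dot xT-(1/p-p)$. Integrating with respect to $\mu\,dr$ and using $p<1$, we get $\dot x>0$.

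Let the parameter now be $n$. Then $\dot a=1/(1+\kappa)$, $\dot A=\dot B=2\dot a+\dot s$ and $\dot W=\dot a(r+1/r)+\dot sr$. Equation \eqref{eq:lin} becomes
\begin{equation}\label{eq:first}
\pa(uv\dot y)=uv\,T\,(\dot s-2\dot aR),\qquad R:=\frac{r+1/r-p-1/p}{T}=\frac{(p-r)(1-rp)}{rp\,T}.
\end{equation}
By Proposition \ref{prop:p}, $R>0$ in $(0,1)$. Integration gives $\dot s>0$, that is $\dot x>1$. The key point is the identity
\[
1+\frac1R=\frac{p(1-r^2)}{(p-r)(1-rp)}=\frac1{1-r/p}+\frac{rp}{1-rp}.
\]
Both $r/p$ and $rp$ are strictly increasing, with values in $(0,1)$, so $R$ is strictly decreasing. The right-hand side of \eqref{eq:first} has integral zero with respect to $\mu\,dr$, so it is first negative and then positive. It follows that
\[
\dot y<0\quad\mbox{in }(0,1).
\]
We differentiate the equation for $y$ a second time. Since $\ddot A=\ddot B=\ddot s$ and $\ddot W=\ddot sr$,
\[
\pa(uv\ddot y)=uv\Big[\Big(Ap+\frac Bp\Big)\dot y^2+2\dot A\Big(p-\frac1p\Big)\dot y+\ddot s\,T\Big].
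\]
The first term in the bracket is positive because $Ap+B/p=\pa y+2W>0$. The second is positive because $\dot A>0$, $p<1$ and $\dot y<0$. Integrating once more, we conclude that $\ddot x=\ddot s<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The inequalities in (i) follow from $s>0$ and Theorem \ref{th:concave}. By \eqref{eq:sj2} and $\lambda<\beta$,
\[
s^2<\frac{2(N+s)}{1+\kappa}+c^2+\frac K4 ,
\]
so $s=\mathcal O(n^{1/2})$. Since $s$ is increasing and concave in $n$, its derivative tends to $0$. This proves (i).

Let $n\in\mathbb N$. The function $\lambda(n+1,\beta)-\lambda(n,\beta)$ is continuous in $(\kappa,\gamma,\beta)$ and vanishes only on the continuous graph $\beta=\beta_n(\kappa,\gamma)$. It therefore has a constant sign in each of the connected sets $\{\beta<\beta_n\}$ and $\{\beta>\beta_n\}$. In the first it is positive, as we see from \eqref{eq:form} with $\beta=0$. In the second it is negative, because this is the case for $\kappa=\gamma=0$ and $\beta\in(\beta_n,\beta_{n+1})$, by \cite[Theorem 1.2]{HL}. Moreover, \eqref{eq:form} shows that $\lambda(\ell,\beta)>\lambda(0,\beta)$ when $\ell<0$ and $\beta\ge0$. Since $(\beta_n)$ increases to $+\infty$, Point (ii) follows.
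\end{proof}

\section{Strong diamagnetism with a Robin condition}\label{s:dia}

In the rest of the paper $\kappa=0$, so that $\beta=2x$ and $z=xr^2$. We write $d:=-\gamma$.

\subsection{Integral identities}

For $m\ge0$ and $\beta>0$, let $\lambda=\lambda(m,\beta)$ and let $f$ be the associated eigenfunction with $f(1)=1$. We set
\[
F:=f^2,\qquad D:=\frac{rf'}f,\qquad U:=(m-z)^2-\lambda r^2,\qquad w:=D-m+z,
\]
\[
\sigma:=x-m,\qquad I:=\int_0^1F\,r\,dr,\qquad J:=\int_0^1(z-m)F\,r\,dr .
\]
Then $rF'=2DF$, $rD'=U-D^2$, $D(0)=m$ and $D(1)=d$. We deduce
\begin{equation}\label{eq:poh}
\big(F(D^2-U)\big)'=-U'F,\qquad\mbox{hence}\qquad d^2-U(1)=2\lambda I-2\beta J .
\end{equation}
This is a form of the Dauge--Helffer variation formula \cite{DH} used in \cite{HL}. If a dot denotes the derivative along a smooth variation of $(m,\beta,\gamma)$, we also have
\begin{equation}\label{eq:fh}
(F\dot D)'=\frac{F\dot U}r,\qquad(F\ddot D)'=\frac{F(\ddot U-2\dot D^2)}r .
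\end{equation}
Here $F\dot D$ and $F\ddot D$ vanish at $r=0$ if $m>0$ or if $m$ is kept fixed. When only $\beta$ varies, $\dot U=r^2(z-m-\lambda')$, and we recover the Feynman--Hellmann formula $\lambda'(m,\beta)=J/I$.

At a point of intersection, that is for $m=n+1$ and $x=X(n,\gamma)$, we have $s=\sigma+\frac12$ and $c=d+\frac12$. Formula \eqref{eq:sj} then gives
\begin{equation}\label{eq:cross}
\lambda=(\sigma-d)\big(1+w(1)\big),\qquad d^2-U(1)=\sigma-d .
\end{equation}
The second equation in \eqref{eq:system} reads $w+2m=Br/p$. Hence, by Proposition \ref{prop:p}, $w$ increases strictly from $w(0)=0$. In particular $\lambda$ has the sign of $\sigma-d$.

\subsection{Variations}

\begin{proposition}\label{prop:slope}
For $n\in\mathbb N$, the numbers $\lambda'(n+1,\beta_n)$ and $\lambda(\beta_n)$ are both positive, both zero or both negative.
\end{proposition}

\begin{proof}
We take $m=n+1$ and $\beta=\beta_n$. From \eqref{eq:poh} and \eqref{eq:cross},
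\[
\lambda=2\big(1+w(1)\big)(\lambda I-\beta J).
\]
On the other hand, integrating $(r^2F)'=2r(1+D)F$ gives
\[
1=2\int_0^1(1+w)F\,r\,dr-2J .
\]
We multiply the second identity by $\lambda$ and compare it with the first:
\[
\Big(\beta\big(1+w(1)\big)-\lambda\Big)J=\lambda\int_0^1\big(w(1)-w\big)F\,r\,dr .
\]
The integral is positive. So is the factor in front of $J$, because $\lambda<\beta$ and $w(1)>0$.
\end{proof}

\begin{lemma}\label{lem:min}
If $\beta\ge\beta_n$ and $\lambda'(n+1,\beta)=0$, then $\lambda''(n+1,\beta)>0$.
\end{lemma}

\begin{proof}
Let $m=n+1$. The function $f_0:=r^me^{-z/2}$ solves \eqref{eq:radial} with index $m$ and energy $\beta$, so $(ff_0w)'=(\beta-\lambda)rff_0$. Thus $w$ has the sign of $\beta-\lambda$ throughout $(0,1]$. Now $w(1)=d-m+x$ is positive for $\beta=\beta_n$, hence for $\beta\ge\beta_n$. Therefore $w>0$, that is $D>m-z$.

We apply \eqref{eq:fh} with $\beta$ as the parameter. Since $\lambda'=0$,
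\[
-F(r)\dot D(r)=\int_0^r(m-z)F\,t\,dt .
\]
This integral vanishes at $r=1$ and $m-z$ is decreasing, so it is non-negative. It is also smaller than $\int_0^rDF\,t\,dt=\frac12\int_0^rt^2F'\,dt<\frac12r^2F(r)$. Hence $|\dot D|<r^2/2$. Since $\ddot U=r^4/2-\lambda''r^2$, the second identity in \eqref{eq:fh} gives
\[
\lambda''I=\int_0^1\Big(\frac{r^4}2-2\dot D^2\Big)F\,\frac{dr}r>0 .\qedhere
\]
\end{proof}

\subsection{The threshold}

\begin{proof}[Proof of Theorem \ref{th:dia}]
The energy $\lambda(\beta_n)$ has the sign of
\[
\sigma-d=X(n,\gamma)-n-1+\gamma .
\]
By Theorem \ref{th:concave}, this quantity is strictly increasing in $n$, and its derivative in $\gamma$ is larger than $1$. It therefore vanishes for exactly one $\gamma$, which decreases strictly with $n$. We identify this value by the computation of \cite[Section 4]{HN}. The energy being zero, the eigenfunction of index $n$ is $r^ne^{-z/2}M(z)$, with $M:=M(\frac12,n+1,\cdot)$. The Robin condition, with $d=x-n-1$, reads $xM'(x)=(x-n-\frac12)M(x)$. The contiguous relation
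\[
(n+\tfrac12)\,M(-\tfrac12,n+1,x)=xM'(x)-(x-n-\tfrac12)M(x)
\]
then shows that $x=\zeta_n$ and $\gamma=\tau_n$. By Proposition \ref{prop:slope}, $\lambda'(n+1,\beta_n)$ has the sign of $\gamma-\tau_n$.

We now use Point (ii) of Theorem \ref{th:main}. In $(0,\beta_0]$, $\lambda(\beta)=\lambda(0,\beta)$ and $\lambda'(0,\beta)=J/I>0$. In $[\beta_n,\beta_{n+1}]$, $\lambda(\beta)=\lambda(n+1,\beta)$, and by Lemma \ref{lem:min} the derivative of this curve can only vanish by crossing zero upwards. If $\gamma\ge\tau_n$, it is therefore positive for $\beta>\beta_n$. If $\gamma<\tau_n$, it is negative at $\beta_n$ and vanishes at most once. It does vanish in $(\beta_n,\beta_{n+1})$: indeed $s$ is positive and increasing in $n$, so $\lambda(\beta_{n+1})>\lambda(\beta_n)$ by \eqref{eq:sj2}.
\end{proof}

\begin{remark}
The local maxima of $\lambda$ in $(0,+\infty)$ are exactly the $\beta_n$ for which $\tau_n>\gamma$. According to \cite[Section 5]{HN}, $\zeta_n=n+\alpha\sqrt n+\mathcal O(1)$ with $\alpha\simeq0.765$. The number of local maxima is thus finite, and equivalent to $\gamma^2/\alpha^2$ as $\gamma\to-\infty$.
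\end{remark}

\section{Comparison with the half-plane}\label{s:dg}

\subsection{Two estimates at a point of intersection}

In this subsection $n\ge0$ is real, $\gamma\le0$, $m=n+1$ and $x=X(n,\gamma)$.

\begin{lemma}\label{lem:crude}
We have $\sigma<4m/3$.
\end{lemma}

\begin{proof}
Since $X$ is increasing in $\gamma$, we may assume that $\gamma=0$. Formula \eqref{eq:sj} and the trial function $r$ for $H_{m,\beta}$ give
\[
(x-m)^2+(x-m)=\lambda\le2+2m^2-2mx+\tfrac23x^2,
\]
that is $\frac13x^2+x\le m^2+m+2$. This fails for $x\ge7m/3$, because $\frac{22}{27}m^2+\frac43m>2$ when $m\ge1$.
\end{proof}

We define
\[
e(r):=\frac2{F(r)}\int_0^r(m-z)F\,\frac{dt}t,\qquad e_1:=e(1).
\]

\begin{lemma}\label{lem:e}
We have $0<e_1<1$ and $(x+m)\,e_1>\sigma+\frac14(1-e_1^2)$.
\end{lemma}

\begin{proof}
We first show that $0<e<1$ in $(0,1]$. The upper bound follows from $(F-Fe)'=2wF/r>0$. The function $q$ in \eqref{eq:q} is the difference of the functions $D$ of indices $m$ and $m-1$. Subtracting their equations, we get $r(Fq)'=(q^2+2(m-z)-1)F$. Hence $(Fe-Fq)'=(1-q^2)F/r>0$, and $e>q\ge0$.

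Next, we claim that $F'\ge0$. If $\lambda\le0$, then $U\ge0$ and $(rf')'=Uf/r\ge0$, which suffices. If $\lambda>0$, the function $F(D^2-U)$ is zero at $r=0$ and equals $\sigma-d>0$ at $r=1$. By \eqref{eq:poh}, its derivative has the sign of $\beta(m-z)+\lambda$, which is decreasing in $r$. It is therefore positive in $(0,1]$. This means that $D'<0$, so $D\ge d\ge0$, and the claim is proved.

A direct computation, using $2U-rU'=2(m^2-z^2)$, gives
\[
\Big(\frac Fr\big(D^2-U+D+\tfrac12\big)\Big)'=\big(2m^2-2z^2-\tfrac12\big)\frac F{r^2}=\frac{m+z}r(Fe)'-\frac F{2r^2}.
\]
We integrate over $(0,1)$, use \eqref{eq:cross}, and integrate by parts. Since $F=\mathcal O(r^{2m})$ with $m\ge1$, the integrals converge and there is no contribution from $r=0$. We obtain
\begin{equation}\label{eq:e1}
\sigma+\frac12=(x+m)e_1+\int_0^1(m-z)\,e\,\frac F{r^2}\,dr-\frac12\int_0^1\frac F{r^2}\,dr .
\end{equation}
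Now $4(m-z)eF/r=2e(Fe)'=(Fe^2)'+F'e^2$. Using $e^2<1$ and $F'\ge0$, we find
\begin{align*}
4\int_0^1(m-z)\,e\,\frac F{r^2}\,dr&=e_1^2+\int_0^1\Big(\frac F{r^2}+\frac{F'}r\Big)e^2\,dr\\
&<e_1^2+\int_0^1\Big(\frac F{r^2}+\frac{F'}r\Big)dr=e_1^2+1+2\int_0^1\frac F{r^2}\,dr .
\end{align*}
Inserting this in \eqref{eq:e1} gives the result.
\end{proof}

\subsection{Monotonicity of the normalized energy}

We fix $g\le0$ and let the Robin parameter depend on the field through $\gamma=g\sqrt\beta$. By Theorem \ref{th:concave}, the function $x\mapsto x-X(n,g\sqrt{2x})$ has derivative at least $1$ in $(0,+\infty)$, and it is negative near $0$. It thus has a unique zero $\hat x(n)$. The function $\hat x$ is smooth in $[0,+\infty)$, has a positive derivative, and tends to $+\infty$. We denote by $\eta^*(n)$ the value of $\lambda(n,\beta)/\beta=\lambda(n+1,\beta)/\beta$ at $x=\hat x(n)$.

\begin{proposition}\label{prop:eta}
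The function $\eta^*$ is strictly increasing in $[0,+\infty)$, and $\eta^*<\Theta(g)$.
\end{proposition}

\begin{proof}
We parametrize the curve $x=\hat x(n)$ by $\frac12\log x$. Then $\dot x=2x$, $\dot d=d$, $\dot m>0$ and $\beta\dot\eta^*=\dot\lambda-2\lambda$. We have $\dot U=2(m-z)(\dot m-2z)-\dot\lambda r^2$, so \eqref{eq:fh} gives
\[
d=\dot m\,e_1+2\beta J-\dot\lambda I .
\]
We eliminate $J$ with \eqref{eq:poh} and \eqref{eq:cross}. We also differentiate $\lambda=s^2-c^2$, where $\dot c=c-\frac12$. This yields the two expressions
\begin{equation}\label{eq:two}
\dot\lambda-2\lambda=\frac{\dot m\,e_1-\sigma}I=2s(\dot s-s)+c .
\end{equation}
Suppose that this quantity is non-positive at some point. The first expression gives $\sigma\ge\dot me_1>0$. Set
\[
\varepsilon:=\frac1{2\sigma+1}\in(0,1),\qquad\delta:=\sigma\varepsilon=\frac{1-\varepsilon}2 .
\]
Since $c\ge\frac12$, the second expression gives $\dot s\le s-\frac1{4s}=\sigma+\delta$. Therefore $\dot m=2x-\dot s\ge x+m-\delta$, and
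\begin{equation}\label{eq:absurd}
(x+m-\delta)\,e_1\le\sigma .
\end{equation}
Together with Lemma \ref{lem:e}, this implies $1-e_1^2<4\delta e_1$, that is
\[
\frac1{e_1}-e_1<2-2\varepsilon .
\]
On the other hand, \eqref{eq:absurd} and Lemma \ref{lem:crude} give
\[
\frac1{e_1}\ge1+\frac{2m}\sigma-\varepsilon>\frac52-\varepsilon .
\]
As $(\frac52-\varepsilon)(\frac12+\varepsilon)=\frac54+2\varepsilon-\varepsilon^2>1$, we get $e_1<\frac12+\varepsilon$, and then $1/e_1-e_1>2-2\varepsilon$. This contradiction proves that $\dot\eta^*>0$.

Let $\xi\in\mathbb R$ and $\phi\in C_c^\infty([0,+\infty))$. For large $\beta$, choose $\ell\in\mathbb N$ with $|\ell-x+\xi\sqrt\beta|\le1$. With $t:=\sqrt\beta(1-r)$, we have $(\ell-z)/r=\sqrt\beta(t-\xi)+\mathcal O(1)$ for bounded $t$. Using $\phi(t)$ as a trial function for $H_{\ell,\beta}$, and then optimizing in $\xi$ and $\phi$, we obtain the standard bound
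\[
\limsup_{\beta\to+\infty}\lambda(\beta)/\beta\le\Theta(g).
\]
When $n$ is an integer, $\eta^*(n)$ is the value of $\lambda(\beta)/\beta$ at $x=\hat x(n)$, by Theorem \ref{th:main}. Since $\eta^*$ is strictly increasing, $\eta^*<\Theta(g)$ everywhere.
\end{proof}

\subsection{Application to the de Gennes bound}

\begin{proof}[Proof of Theorem \ref{th:dg}]
If $\gamma>0$, then $\lambda(0)>0$, while the right-hand side of \eqref{eq:dg} is at most $\beta$. The inequality therefore fails for small $\beta$.

For the converse, it is enough to fix $g\le0$ and to prove that $\lambda(\beta)<\beta\Theta(g)$ for all $\beta>0$ when $\gamma=g\sqrt\beta$.

Assume first that $x\ge\hat x(0)$, so that $x=\hat x(n)$ for some real $n\ge0$. Choose $t\in[0,1]$ such that $\ell:=n+t$ is an integer. Let $f_n$ and $f_{n+1}$ be the positive ground states of $H_{n,\beta}$ and $H_{n+1,\beta}$, with common eigenvalue $\lambda=\beta\eta^*(n)$. The function $\psi:=f_n^{1-t}f_{n+1}^t$ behaves like $r^\ell$ at $0$ and satisfies the Robin condition. Combining the equations $rD'=U-D^2$ for the two indices, we find
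\[
\frac{r(r\psi')'}\psi=(\ell-z)^2-\lambda r^2+t(1-t)(1-q^2)\ge(\ell-z)^2-\lambda r^2,
\]
where we used \eqref{eq:q}. Multiplying by $\psi^2/r$ and integrating by parts, we see that the Rayleigh quotient of $\psi$ for $H_{\ell,\beta}$ is at most $\lambda$. Hence, by Proposition \ref{prop:eta},
\[
\lambda(\beta)\le\beta\eta^*(n)<\beta\Theta(g).
\]

Assume now that $x<\hat x(0)$. We consider the curve $\lambda=\lambda(0,\beta)$, with $\gamma=g\sqrt\beta$ and the parameter $\frac12\log x$. For $m=0$ fixed, \eqref{eq:fh} gives $d=2\beta J-\dot\lambda I$, and with \eqref{eq:poh},
\[
(\dot\lambda-2\lambda)I=x^2-d^2-d-\lambda .
\]
Since $r\le\exp(r-1)$, we have $\int_0^1\exp(2d(r-1))\,r\,dr<1/(2d+1)$. The trial function $\exp(d(r-1))$ then gives
\[
\lambda<d^2+x^2-d(2d+1)=x^2-d^2-d .
\]
So $\lambda(0,\beta)/\beta$ is strictly increasing in $x$, and
\[
\frac{\lambda(\beta)}\beta\le\frac{\lambda(0,\beta)}\beta<\eta^*(0)<\Theta(g).\qedhere
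\]
\end{proof}

\end{document}
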